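\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Maximum and plateau in the dielectric constant of tunneling systems carrying nuclear quadrupoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The saturation of the dielectric constant of glasses at a few millikelvin has been attributed to nuclear quadrupoles. For a tunneling system with $n$ nuclei of splitting $b$, an estimate based on the two lowest levels gives a plateau extending up to $T\sim nb$. Here all nuclear levels are retained. For a broad class of nuclear Hamiltonians and large $n$ we prove that the plateau exists but ends at $T\sim b$. At higher temperatures the resonant susceptibility passes through a maximum, which exceeds the plateau by at least $\frac12\ln n-O(1)$ in units of the standard logarithmic slope. For identical nuclei we obtain the temperature dependence in closed form, exactly as $n\to\infty$. It gives the height of the plateau and a logarithmic law of reversed sign for $b\ll T\ll b\sqrt n$. For every $n$, the $1/T$ correction at high temperature is never negative, unlike that produced by a cutoff in the tunneling amplitudes.
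\end{abstract}

\maketitle

Below about $1$~K the dielectric response of a glass is governed by two-level systems (TLS) \cite{ahv}. Their asymmetries $\Delta$ and tunneling amplitudes $\Delta_0<W$ have the density $P/\Delta_0$. We write their resonant susceptibility as $(P\mu^2/3)\mathcal X(T)$, with $\mu$ the dipole moment. The standard model gives $\mathcal X\approx\ln(W/T)$.

In several glasses this growth stops at a few millikelvin \cite{exp}. Echo experiments show that TLS's couple to nuclear quadrupoles \cite{WFE}, and Burin, Polishchuk, Fulde, and Sereda traced the saturation to this coupling \cite{BPFS,long}. For $n$ nuclei with splitting $b$ and ground-state overlap $\eta$ between the wells they found, to logarithmic accuracy,
\begin{equation}
\mathcal X\approx\begin{cases}
\ln(W/T), & T>\lambda_*,\\
\ln(W/\lambda_*), & \eta^n\lambda_*<T<\lambda_*,\\
\ln(\eta^nW/T), & T<\eta^n\lambda_*,
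\end{cases}
\label{old}
\end{equation}
with $\lambda_*\sim nb$. The last line follows from the two lowest levels. The middle line rests on the premise that $\mathcal X$ cannot fall on cooling; Ref.~\cite{long} also treats the crossover with oscillators in place of spins. Other work is perturbative \cite{pert} or concerns one nucleus, for which a positive correction $\sim b/T$ was found at high $T$ \cite{SPB}. To our knowledge there is no controlled result for many nuclei at $T\gtrsim b$, where the measurements lie.

We show that the premise fails, and with it Eq.~(\ref{old}) for $b\ll T\ll nb$. Warm nuclei are only weakly polarized by the TLS, so the energy that traps it in one well drops from $nb$ to
\begin{equation}
\lambda=\frac{nb^2}{b+T},\qquad N\equiv\frac{\lambda}{b+T}.
\end{equation}
Trapping requires $N\gg1$. The nuclear polaron is due to Refs.~\cite{BPFS,long}. Mean-field trapping and its thermal weakening are familiar from the Rabi and Dicke models \cite{mf}, and the scale $b\sqrt n$ from spin-bath theory \cite{PS}. Our results are the bounds (\ref{lower}) and (\ref{sign}), the plateau theorem (\ref{plateau}), and the solution (\ref{main}).

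We first fix the quantity to be calculated. The Hamiltonian of Ref.~\cite{BPFS} is
\begin{equation}
H=-\Delta_0s^x-\Delta s^z+\tfrac12(H_r+H_l)+Vs^z,
\end{equation}
where $V=H_r-H_l$, and $H_{r,l}=\sum_a h_a^{r,l}$ are sums of one-nucleus terms. They may include a magnetic field. Put $\bm\tau=2\bm s$ and $\beta=1/T$. With levels $E_1\le E_2\le\dots$ and Gibbs weights $p_k$, the resonant response $-\sum_kp_k\partial_\Delta^2E_k$ \cite{long} is
\begin{gather}
\chi=\sum_{E_k\ne E_l}|s^z_{kl}|^2\,\frac{p_k-p_l}{E_l-E_k},\label{chi}\\
F=\int_{-\infty}^{\infty}\chi\,d\Delta,\qquad
\mathcal X=\int_0^WF\,\frac{d\Delta_0}{\Delta_0}.\nonumber
\end{gather}
The cutoff $W$ exceeds all other energies, and terms vanishing as $W\to\infty$ are dropped. Without nuclei, $\chi_0=\Delta_0^2\tanh(\beta E/2)/2E^3$ with $E^2=\Delta^2+\Delta_0^2$. This gives $\mathcal X_0=\ln(W/T)+1+\gamma_E-\ln\pi$, with Euler's constant $\gamma_E$. The corresponding $F_0$ increases with $\Delta_0$ and lies between $\tanh(\beta\Delta_0/2)$ and $\pi\beta\Delta_0/4$. Its upper bound is also its small-$\beta\Delta_0$ asymptote.

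We use the Duhamel norm \cite{DLS},
$\|A\|^2=\sum_{kl}|A_{kl}|^2(p_k-p_l)/[\beta(E_l-E_k)]$,
in which the fraction means $p_k$ for equal energies. For Hermitian $A$, the inequality $1\le x\coth x\le1+x^2/3$ and direct substitution give
\begin{gather}
\|A\|^2\le\langle A^2\rangle\le\|A\|^2+\tfrac{\beta}{12}\langle[A,[H,A]]\rangle,\nonumber\\
\beta\|[H,A]\|^2=\langle[A,[H,A]]\rangle,\label{duh}\\
\chi\le\partial_\Delta\langle s^z\rangle=\beta\left(\|s^z\|^2-\langle s^z\rangle^2\right).\nonumber
\end{gather}
The last line implies $F\le1$. Below, $c$ and $C$ are positive constants independent of $n$ and $T$.

Consider first a lower bound valid for any nuclei. The equations of motion are
\begin{equation}
i[H,s^z]=-\Delta_0s^y,\quad i[H,s^y]=\Delta_0s^z-(\Delta-V)s^x.
\label{eom}
\end{equation}
Let $\omega=E_l-E_k$ and $\pi_{kl}=2(p_k+p_l)|s^y_{kl}|^2$. These weights sum to one and vanish at $\omega=0$. Equations (\ref{chi}) and (\ref{eom}) give
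\begin{gather*}
\chi=\frac{\Delta_0^2}{2}\sum\pi_{kl}\frac{\tanh(\beta\omega/2)}{\omega^3},\\
\Omega^2\equiv\sum\pi_{kl}\omega^2=\Delta_0^2+\langle(\Delta-V)^2\rangle.
\end{gather*}
The function being averaged equals $4T\sum_\nu[\omega^2(\omega^2+\nu^2)]^{-1}$ with $\nu=\pi T,3\pi T,\dots$, so it is decreasing and convex in $\omega^2$. Jensen's inequality, used in the manner of Falk and Bruch \cite{DLS}, yields
\begin{equation}
\chi\ge\Delta_0^2\tanh(\beta\Omega/2)/2\Omega^3.
\label{jensen}
\end{equation}
Suppose $\langle V^2\rangle\le v^2$ for all $\Delta$ and $\Delta_0$. Then $\Omega^2\le\Delta_0^2+(|\Delta|+v)^2$, so at most the contribution of standard TLS's with $|\Delta|<v$ is lost. Hence
\begin{gather}
1-F\le v/\Delta_0+2e^{-\beta\Delta_0},\label{tail}\\
\mathcal X_0-\mathcal X\le\int_0^v\!d\Delta\int_\Delta^\infty\!\frac{dE}{E^2}\tanh\frac{\beta E}2\le2+\ln\Big(1+\frac v{2T}\Big),\nonumber
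\end{gather}
where the last step uses $\tanh x\le\min(1,x)$.

To find $v$, let $\sigma^2=\sum_a\sigma_a^2$, where $2\sigma_a$ is the spectral width of $h_a^r-h_a^l$. Thus $\sigma\sim b\sqrt n$. Let $\rho_0$ be the Gibbs state without the term $Vs^z$. We may take $\langle V\rangle_0=0$, since a constant in $V$ only shifts $\Delta$. The Peierls--Bogoliubov inequality then bounds the relative entropy of the true state $\rho$ by
\[
S(\rho\|\rho_0)\le\beta|\langle Vs^z\rangle|\le\beta u/2,\qquad u^2=\langle V^2\rangle.
\]
The nuclei are independent in $\rho_0$, so $\langle e^{tV}\rangle_0\le e^{t^2\sigma^2/2}$ \cite{Hoef}. A Gaussian average over $t$ gives $\langle e^{kV^2/2\sigma^2}\rangle_0\le(1-k)^{-1/2}$ for $0<k<1$. If $u>\sigma$, insert this with $k=1-\sigma/u$ into the entropy inequality $\langle A\rangle\le S+\ln\langle e^A\rangle_0$. Using $\ln x\le x-1$ we get $(u/\sigma-1)^2\le\beta u$. We can therefore take
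\begin{equation}
v=\min\Big(2\sigma+\sigma^2/T,\ 2\sum_a\sigma_a\Big).
\label{v}
\end{equation}
Since $1+v/2T\le(1+\sigma/T)^2$, for every $n$, $T$, and magnetic field
\begin{equation}
\boxed{\ \mathcal X\ge\ln\frac{WT}{(T+\sigma)^2}-2.\ }
\label{lower}
\end{equation}

At high temperature we can also fix the sign of the correction. As $T\to\infty$, $T\chi$ tends to the squared length of the projection of $s^z$ onto operators of the form $i[H,G]$, in the normalized trace product. For any Hermitian $G$ this is at least $2(s^z,i[H,G])-\|[H,G]\|^2$. Let $L$ be the commutator with $H$ at $\Delta_0=0$, and choose $G=\Delta_0(L^2+\Delta_0^2)^{-1}s^y$. Then $LG$ is off-diagonal in the well index, while $[s^x,G]$ is diagonal and no longer than $G$. Consequently $\|[H,G]\|^2\le(G,(L^2+\Delta_0^2)G)$, and by Eq.~(\ref{eom})
\[
\lim T\chi\ge\Delta_0^2\left(s^y,(L^2+\Delta_0^2)^{-1}s^y\right).
\]
The right side is a sum of Lorentzians in $\Delta$ with total area $\pi\Delta_0/4=\lim TF_0$. By Fatou's lemma, amplitudes below any fixed $\Delta_1$ contribute nonnegatively to $\liminf T(\mathcal X-\mathcal X_0)$.

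For larger amplitudes let $\bar v=2\sum_a\sigma_a$, which bounds the operator $V$. We have $S\le\beta\bar v\,{\rm tr}|\rho-\rho_0|/2$, so Pinsker's inequality gives $|\langle V\rangle|\le\beta\bar v^2$. Thus $\Omega^2\le\Delta_0^2+\bar v^2+(|\Delta|+\beta\bar v^2)^2$, and Eq.~(\ref{jensen}) implies
\[
F_0-F\le\pi\beta\bar v^2/4\Delta_0+\beta\bar v^2\min(\beta/2,1/\Delta_0).
\]
The range $\Delta_0>\Delta_1$ therefore lowers $T\mathcal X$ by at most $\pi\bar v^2/4\Delta_1+O(\beta\ln T)$. Letting $\Delta_1\to\infty$ we obtain
\begin{equation}
\boxed{\ \liminf_{T\to\infty}T(\mathcal X-\mathcal X_0)\ge0.\ }
\label{sign}
\end{equation}
This extends the sign found in Ref.~\cite{SPB} to any number and kind of nuclei.

Now we turn to upper bounds. The obstacle is that Eq.~(\ref{chi}) includes every narrow avoided crossing of excited levels. A sum rule controls them all. The sum $S_k=E_1+\dots+E_k$ is concave in $\Delta$ \cite{Fan}, with slope between $\pm k/2$. Away from exact crossings,
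\[
-S_k''=2\sum_{i\le k<l}\frac{|s^z_{il}|^2}{E_l-E_i},
\]
with terms of equal energy omitted, and $-\int S_k''\,d\Delta\le k$. For $0<\omega<\nu$ one has $(p_k-p_l)/\omega\le\beta\nu p_k/\omega$. All transitions below a frequency $\nu$ therefore add at most $\beta\nu M$ to $F$, where
\begin{equation}
M=\sum_kk\,\sup_\Delta p_k.
\end{equation}
If $H$ splits into symmetry sectors, $k$ may be counted within each sector and the results added. Sectors that differ by a constant energy count once, with their weights summed.

Let $\langle s^z\rangle$ vanish at $\Delta_c$. Suppose that throughout the window $|\Delta-\Delta_c|\le KT$ a Hermitian operator $Q$ with $Q^2=1$ satisfies
\[
\|\tau^z-qQ\|\le\delta,\qquad\beta\langle[Q,[H,Q]]\rangle\le\gamma,
\]
where $q\le1$ and $q'=q-\delta-\gamma>0$. By Eq.~(\ref{duh}), transitions above $\nu$ contribute at most $(\beta/2)[\delta^2+\gamma/(\beta\nu)^2]$ to $\chi$. We integrate this over the window and choose $(\beta\nu)^3=K\gamma/M$. Equation (\ref{duh}) also gives $\|\tau^z\|\ge q'$, so that $\partial_\Delta\langle\tau^z\rangle\ge(\beta/2)(q'^2-\langle\tau^z\rangle^2)$. Hence $\langle s^z\rangle$ rises by at least $q'\tanh(q'K/2)$ across the window. Outside it we use $\chi\le\partial_\Delta\langle s^z\rangle$. For any interval $I$ containing the window,
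\begin{equation}
\int_I\chi\,d\Delta\le\langle s^z\rangle\big|_I-q'\tanh\frac{q'K}2+K\delta^2+2(M^2K\gamma)^{1/3},
\label{window}
\end{equation}
where $\langle s^z\rangle|_I\le1$ is the rise across $I$. The choice $Q=\tau^z$, $q=1$, $\delta=0$, $\gamma=2\beta\Delta_0$, $K=\gamma^{-1/4}$ gives at once
\begin{equation}
F\le CM(\beta\Delta_0)^{1/4}.
\label{tiny}
\end{equation}

A better $Q$ is available when the nuclei create a barrier. Let $Y$ be a nuclear operator which $H$ changes by at most $2$, and let $Y_0\ge cN$. Assume that, apart from states of total weight $O(e^{-cN})$, each eigenvalue $E$ obeys
\begin{equation}
c\lambda\le H-E\le C\lambda\quad\text{on the subspace }|Y|\le Y_0
\label{barrier}
\end{equation}
of its sector. Let $\Pi$ project on this subspace and $B=\Pi(H-E)\Pi$. The eigenvector satisfies $\Pi\psi=-B^{-1}\Pi H(1-\Pi)\psi$, whose source lies at $|Y|>Y_0-2$. Expand $B^{-1}$ in powers of $1-B/C\lambda$, as in Ref.~\cite{DMS}. Each factor is a strict contraction and moves $Y$ by at most $2$. The amplitude of $\psi$ at $|Y|\le2$ is therefore $O(e^{-cN})$. For $Q={\rm sgn}\,Y$, with ${\rm sgn}\,0=1$, the commutator $[H,Q]$ is supported there. Thus
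\begin{equation}
\gamma\le C\beta nb\,e^{-cN}.
\label{gamma}
\end{equation}

Suppose that for $\Delta_0\le x_1\lambda$, with $x_1$ a small constant, the lower bound in Eq.~(\ref{barrier}) holds on the larger subspace $\tau^zY\le Y_0$. Project the eigenvalue equation onto $\tau^zQ=-1$. This subspace is fed only by the tunneling term and by the region $|Y|\le2$, so its amplitude is $O(x')$, with $x'=\Delta_0/\lambda+n^{-2}$. We may then use Eq.~(\ref{window}) with $q=1$, $\delta=Cx'$, and $K=2\ln(1/x')\le4\ln n$. Provided that
\begin{equation}
M^2\gamma\le n^{-7},\qquad\ln(\beta\lambda M)\le Cn,
\label{cond}
\end{equation}
it gives $F\le Cx'$. Combining this with Eq.~(\ref{tiny}) for $\Delta_0<T(nM)^{-4}$, we find
\begin{equation}
\int_0^{x\lambda}F\,\frac{d\Delta_0}{\Delta_0}\le C(x+1/n),\qquad x\le x_1.
\label{small}
\end{equation}

We can now establish the plateau. Let the nuclei be arbitrary, subject to three conditions. Each has at most $d$ levels, spread over at most $Cb$. In each well it has a nondegenerate ground state, $|r_a\rangle$ or $|l_a\rangle$, with a gap of at least $b$. Finally, $|\langle r_a|l_a\rangle|\le\eta<1$. Set the ground energies to zero and take $T\le t_0b$ with a small constant $t_0$, so that $\lambda\approx nb$ and $N\approx n$. Choose
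\[
Y=\sum_a\left(|r_a\rangle\langle r_a|-|l_a\rangle\langle l_a|\right),\qquad Y_0=n(1-\eta)/2.
\]
The sum of the two projectors is at most $1+\eta$, and therefore
\[
H\ge bY_0-b\tau^zY/2-(|\Delta|+\Delta_0)/2.
\]
The function $T\ln Z$ is minimal at $\Delta_c$ and exceeds $|\Delta|/2$. Comparison with $\Delta=0$ gives $|\Delta_c|\le\Delta_0+2T\ln(2d^n)$. For small $t_0$ and $x_1$ we thus have $|\Delta|+\Delta_0\le bY_0/4$ in the window, and $H\ge3bY_0/8$ where $\tau^zY\le Y_0$. States with $E>bY_0/4$ have weight at most $2d^ne^{-\beta bY_0/4}\le e^{-n}$. This verifies the barrier assumptions, with constants that do not change when $t_0$ and $x_1$ are reduced.

It remains to bound $M$. Let $E_k^0$ be the levels at $\Delta=\Delta_0=0$, and $\beta_0=1/t_0b$. For all $\Delta$ one has $E_k-E_1\ge E_k^0-\Delta_0$, so $p_k\le e^{-\beta_0(E^0_k-\Delta_0)}$. Since $ke^{-\beta_0E_k^0/2}\le\sum_le^{-\beta_0E_l^0/2}$,
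\[
M\le4e^{\beta_0\Delta_0}\left(1+de^{-\beta_0b/2}\right)^{2n}.
\]
By reducing first $t_0$ and then $x_1$, the growth rate of $M$ can be made as small as we like. Equation (\ref{cond}) then holds for $T\ge be^{-cn}$. Equation (\ref{small}) and $F\le1$ bound $\mathcal X$ from above, and Eqs.~(\ref{tail}) and (\ref{v}) bound it from below. For large $n$,
\begin{equation}
\boxed{\ \mathcal X=\ln\frac W{nb}+O(1),\quad be^{-cn}\le T\le t_0b.\ }
\label{plateau}
\end{equation}
For the same nuclei and $b\le T\le b\sqrt n$, Eq.~(\ref{lower}) places $\mathcal X$ above this value by at least $\ln(T/b)-C$. At high enough $T$ it falls again, by Eq.~(\ref{tiny}). So $\mathcal X$ has a maximum at least $\frac12\ln n-C$ above the plateau.

For identical nuclei in zero field the constants can be found as well. Take $I=1$ and $h^{r,l}=b(\bm I\cdot\bm u_{r,l})^2-b/2$, with $b>0$ and an angle $0<\phi<\pi/2$ between the axes, as in Ref.~\cite{BPFS}. In the Cartesian basis $(\bm I\cdot\bm u)^2=1-|\bm u\rangle\langle\bm u|$. The state normal to both axes is inert, with energy $b/2$. The other two form a pseudospin $1/2$. If $\bm J$ is the total of these pseudospins, then up to the energy of the inert nuclei
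\begin{equation}
H_J=-\Delta_0s^x-\Delta s^z-b\left(\eta J^x+\zeta\tau^zJ^z\right),
\label{HJ}
\end{equation}
with $\eta=\cos\phi$ and $\zeta=\sin\phi$.

The same form holds for $I=3/2$, with levels $\pm b/2$ and any asymmetry of the field gradient. Such a Hamiltonian is a real combination of five anticommuting matrices \cite{Avron}. The two wells define two five-dimensional vectors at an angle $2\phi$. These generate a pseudospin $1/2$, and the Kramers index is a spectator. We write $\kappa=1$ for $I=1$ and $\kappa=0$ for $I=3/2$, where no state is inert.

We let $n\to\infty$ at fixed $\phi$ with
\begin{equation}
be^{-o(n)}\le T\le bn^{1/2-\epsilon},\qquad\epsilon>0.
\label{range}
\end{equation}
Then $N\ge n^{2\epsilon}/4$, and Eq.~(\ref{gamma}) is smaller than any power of $n$. Sector $J$ has dimension $4J+2$, so $M=O(n^3)$ and Eq.~(\ref{cond}) holds whenever there is a barrier. It suffices to treat sequences along which $T/b$ has a limit in $[0,\infty]$ and $\Delta/\lambda$, $\Delta_0/\lambda$ converge.

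Consider product states with $\bm\tau$ along $\bm e=(\sin\theta,0,\cos\theta)$ and $\bm J$ along $\bm f=(\sin\psi,0,\cos\psi)$, and call their energy $U(\theta,\psi)$. Minimizing over $\psi$ at $m=\cos\theta$ gives
\begin{gather*}
\mathcal E_J(m)=-\tfrac12\Delta_0\sqrt{1-m^2}-\tfrac12\Delta m-bJR,\\
R=\sqrt{\eta^2+\zeta^2m^2}.
\end{gather*}
An operator linear in $\bm J$ is an integral of spin coherent-state projectors, weighted by its value at a classical vector of length $J+1$ \cite{Lieb}. Therefore $\min\mathcal E_J-b\le E_1\le\min\mathcal E_J$.

Let $n_0$ nuclei be inert and $n_+-n_-=2J$, with $n_0+n_++n_-=n$. Up to spectators, the number of multiplets is the multinomial coefficient of these numbers times $(2J+1)/(n_++1)$. The probability of such a sector is then at most
\[
n^Ce^{\beta b}\max_me^{-\beta[\Phi(m)-\min\Phi]}P_m(n_+,n_-,n_0).
\]
Here $P_m$ is the distribution for independent nuclei with levels $\mp bR/2$ and, if $\kappa=1$, $b/2$. With $y=\beta bR/2$,
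\begin{gather}
\Phi=-\tfrac12\Delta_0\sqrt{1-m^2}-\tfrac12\Delta m-nT\ln Z_1,\nonumber\\
Z_1=2\cosh y+\kappa e^{-\beta b/2},\qquad j=\sinh y/Z_1.
\label{j}
\end{gather}
The mean of $J$ under $P_m$ is $nj\sim\lambda/b$. The condition $\Phi'=0$ reads
\begin{equation}
\Delta=\frac{m[\Delta_0-\Lambda(m)]}{\sqrt{1-m^2}},\quad
\Lambda=\frac{2nb\zeta^2j}{R}\sqrt{1-m^2}.
\label{state}
\end{equation}
The function $j(y)$ is concave, since $j''$ has the sign of $k^2-8-2k\cosh y$, where $k=\kappa e^{-\beta b/2}\le1$. Hence $\Lambda$ decreases strictly on $[0,1]$. For $\Delta>0$ the minimum of $\Phi$ is unique, and as $\Delta\to+0$ it tends to $m_0$. Here $\Lambda(m_0)=\Delta_0$, or $m_0=0$ if $\Delta_0\ge\Lambda(0)$. The same argument at constant $j$ shows that this $m$ is the unique, nondegenerate minimum of $\mathcal E_J$ for $J=nj$.

By Chernoff's bound for $P_m$, any fixed relative deviation of $J$ from this value has probability $O(e^{-cN})$. For $\beta b\gg1$ the exponents grow as $n\beta b$ and absorb the factor $e^{\beta b}$. We therefore need only typical sectors. In them we take $Y=2J^z$ and $Y_0=(1-\eta)J/2$. Where $\tau^zY\le Y_0$,
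\[
H_J\ge-bJ+\tfrac34(1-\eta)bJ-(|\Delta|+\Delta_0)/2,
\]
while $E_1\le-bJ$. Levels more than $c\lambda$ above $E_1$ have weight $O(ne^{-c\beta\lambda})$. The barrier assumptions hold, and Eq.~(\ref{small}) applies throughout the range (\ref{range}).

Next we calculate $\chi$ in a typical sector at positive $\Delta/\lambda$ and $\Delta_0/\lambda$. Fix $\bm e$ and $\bm f$ at the classical minimum, and put $a_1=1-\bm\tau\cdot\bm e$ and $a_2=1-\bm J\cdot\bm f/J$. The minimum is unique and nondegenerate, so the coherent-state representation gives
\begin{equation}
\mathcal N\equiv a_1+a_2+1/J\le C(H_J-E_1+b)/\lambda.
\label{coer}
\end{equation}
The entropy is at most $\ln(4J+2)$, so $\langle H_J-E_1\rangle\le T\ln(4J+2)$. Thus $\langle\mathcal N\rangle\le CN^{-1}\ln n$, and $\langle\tau^z\rangle\to m$.

Let $G_1=s^y$, $G_2=J^y$, $\xi_1=\bm\tau\cdot\partial_\theta\bm e$, and $\xi_2=\bm J\cdot\partial_\psi\bm f/J$. The commutators of $G_\alpha$ with $H_J$ are bilinear in the two spins, and
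\[
i[H_J,G_\alpha]=-\sum_{\alpha'}U_{\alpha\alpha'}\xi_{\alpha'}+\lambda r_\alpha,
\]
where $U_{\alpha\alpha'}$ is the Hessian of $U$. The remainders are bounded combinations of $a_1$, $a_2$, $a_1a_2$, $a_1\xi_2$, $a_2\xi_1$, and $\xi_1\xi_2$. Each such term $r$ obeys $\pm r\le C\mathcal N$ and $r^2\le C\mathcal N$. For the last one use $\pm\xi_1\xi_2\le a_1+\xi_2^2/2$ and $\xi_2^2\le2a_2+1/J$. With $G=\frac12\sin\theta\sum_\alpha(U^{-1})_{1\alpha}G_\alpha$ we then have
\begin{equation}
s^z=m/2+i[H_J,G]+r,
\label{dec}
\end{equation}
where $r$ has the same properties. Since $\langle\mathcal N\rangle\to0$, both $\langle[G,[H_J,G]]\rangle$ and $|\langle[G,s^z]\rangle|$ approach their classical value $\frac14\sin^2\theta\,(U^{-1})_{11}=1/4\mathcal E_J''$. The Cauchy--Schwarz inequality in the Duhamel product gives $\chi\ge|\langle[G,s^z]\rangle|^2/\langle[G,[H_J,G]]\rangle$. Hence $\chi\ge[1-o(1)]/4\mathcal E_J''$.

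Equality holds when $T/b$ stays away from zero. To see this, divide the terms of $\|r\|^2$ into three groups, using the excitation energy $E_*=TN^{1/4}$. Pairs with both levels below $E_*$ give at most $C(E_*/\lambda)^2$, by Eq.~(\ref{coer}). Pairs with one level above $E_*$ and the other below $E_*/2$ give at most $4N^{-1/4}\langle r^2\rangle$. The remaining pairs give at most $Cne^{-\beta E_*/2}$. So $\|r\|^2=o(1/N)$, that is, $\beta\|r\|^2=o(1/\lambda)$. Equations (\ref{duh}) and (\ref{dec}) now yield
\begin{equation}
\chi=\frac{1+o(1)}{4\mathcal E_J''}
=\frac{[1+o(1)](1-m^2)^{3/2}}{2(\Delta_0-w\Lambda)},
\label{chiJ}
\end{equation}
with $w=1-m^2/R^2$. The convergence is uniform on compact intervals of $\Delta/\lambda>0$, and large $\Delta$ is controlled by $\chi\le\partial_\Delta\langle s^z\rangle$. If instead $T/b\to0$, then $j\to1/2$ and $1/4\mathcal E_J''$ tends to $\frac12dm/d\Delta$. In that case $\chi\le\partial_\Delta\langle s^z\rangle$ itself supplies the matching upper bound after integration over $\Delta$.

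We must still exclude a contribution from $|\Delta|\ll\lambda$, where $\langle\tau^z\rangle$ jumps from $-m_0$ to $m_0$. If $m_0=0$, Eq.~(\ref{duh}) suffices. Otherwise take $|\Delta|\le KT$ with fixed $K$; by symmetry $\Delta_c=0$. On $|Y|\le Y_0$ we have $H_J\ge\mathcal E_J(0)-(|\Delta|+b\zeta Y_0)/2$, and $\mathcal E_J(0)$ exceeds $\mathcal E_J(m_0)$ by an amount of order $\lambda$. Thus Eq.~(\ref{barrier}) holds with $Y_0$ a small fraction of $J$, and Eq.~(\ref{gamma}) follows.

Since $\langle H_J\rangle\le\min\mathcal E_J+o(\lambda)$, the coherent-state distribution concentrates on the two minima. Averages of polynomials in $\bm\tau$ and $\bm J/J$ tend to those in a mixture of the two product states. In particular, $Q$ may be replaced in mean square by $J^z/(J|\cos\psi|)$. At either minimum the operator
\[
\tau^z-m_0Q-2(1-m_0^2)\,i[H_J,s^y]/\Delta_0
\]
reduces to $\pm m_0(\bm\tau\cdot\bm e-1)$, which annihilates the state. Its mean square therefore tends to zero. The commutator term has squared norm $O(T/\lambda)$ by Eq.~(\ref{duh}), so $\|\tau^z-m_0Q\|\to0$. Apply Eq.~(\ref{window}) with $q=m_0$ to the interval $|\Delta|\le x\lambda$. Its right side tends to $m(x\lambda)-m_0\tanh(m_0K/2)$, which vanishes as $K\to\infty$ and $x\to0$.

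The rest is integration. Put $g=\partial\ln j/\partial\ln R$. Differentiating Eq.~(\ref{state}) gives
\[
(1-m^2)^{3/2}\frac{d\Delta}{dm}=\Delta_0-w\Lambda\left(1+gm^2\tan^2\phi\right).
\]
Together with Eq.~(\ref{chiJ}) this leads to
\[
F=\int_{m_0}^1dm\left[1-gm^2\tan^2\phi\,\frac{w\Lambda}{\Delta_0-w\Lambda}\right]+o(1).
\]
Equations (\ref{small}) and (\ref{tail}), with $v\le C\lambda$, allow us to take the limit under the integral over $\Delta_0$. The condition $m>m_0$ means $\Delta_0>\Lambda(m)$. Exchanging the two integrations, we obtain
\begin{equation}
\boxed{\ \mathcal X=\int_0^1\!dm\left[\ln\frac W{\Lambda}-gm^2\tan^2\!\phi\,\ln\frac{R^2}{m^2}\right]+o(1)\ }
\label{main}
\end{equation}
throughout the range (\ref{range}), with $\Lambda$ and $j$ given by Eqs.~(\ref{j}) and (\ref{state}).

Both limits are elementary. One needs $\int_0^1\ln R\,dm=\phi\cot\phi-1$ and $\tan^2\phi\int_0^1m^2\ln(R^2/m^2)\,dm=\frac23(1-\phi\cot\phi)$. For $T\ll b$ we have $j=1/2$ and $g=0$, and the plateau has the height
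\begin{equation}
\mathcal X=\ln\frac{W}{2nb\sin^2\phi}+\phi\cot\phi.
\label{low}
\end{equation}
For $b\ll T\le bn^{1/2-\epsilon}$ we have $j=y/(2+\kappa)$ and $g=1$, so that
\begin{equation}
\mathcal X=\ln\frac{(2+\kappa)WT}{2nb^2\sin^2\phi}+\frac{1+2\phi\cot\phi}3.
\label{mid}
\end{equation}
Here $d\mathcal X/d\ln T=+1$, whereas the standard model gives $-1$ and Eq.~(\ref{old}) gives $0$. Equation (\ref{mid}) also shows that the general bound (\ref{lower}) is sharp up to an additive constant in this range.

Let us compare these results with the measurements. According to Ref.~\cite{BPFS}, the data are described by the standard model with a cutoff $\Delta_{0,\min}\approx1.8$~mK, and the proposed parameters are $\eta=1/3$, $n=4$, and $b\approx0.5$~mK. Equation (\ref{low}) corresponds to a cutoff $1.15\,nb\approx2.3$~mK. The height of the plateau is thus reasonable, although $n=4$ is too small for the asymptotic formulas to be quantitative. The approach to the plateau is different. A cutoff gives $\mathcal X-\mathcal X_0\simeq-\pi\Delta_{0,\min}/4T$ at high temperature, which Eq.~(\ref{sign}) excludes for every $n$ and every nuclear Hamiltonian. Moreover, by Eq.~(\ref{lower}) a logarithmically large suppression requires $T\ll\sigma$. For the proposed parameters $\sigma=b\sqrt n\sin\phi\approx0.9$~mK, well below $\lambda_*\approx4$~mK. Corrections of order one above $\sigma$ are not excluded; a negative correction up to $T\approx5b$ was reported for one nucleus \cite{SPB}.

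The strong-field experiment proposed in Ref.~\cite{BPFS} can test this picture. Such a field aligns the nuclei and restores $\mathcal X_0$. For many identical nuclei the resulting gain should vary as $\ln(nb/T)$ on the plateau, but as $\ln(nb^2/T^2)$ for $b\ll T\ll b\sqrt n$. To order $1/T$ at high temperature there can be no gain at all.

Our analysis has limits. It concerns the zero-frequency resonant response of independent TLS's, and omits the relaxation associated with large quadrupoles \cite{Luck}. It locates neither the exact position nor the exact height of the maximum. It also leaves the last line of Eq.~(\ref{old}) untouched.

In summary, with all nuclear levels included, the quadrupole plateau exists at large $n$ but is reached only at $T\sim b$, after the dielectric constant has passed through a maximum. For identical nuclei, Eq.~(\ref{main}) gives the plateau, the reversed logarithm, and the crossover between them, including the additive constants.

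\end{document}
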